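\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,pstricks}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Filliman duality for all polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Filliman duality replaces a simplex by the signed simplex that is cut out by
the polar hyperplanes of its vertices. Kuperberg proved that it defines an
involution on polytopal measures, provided that no facet is coplanar with the
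origin.

In this note we remove that hypothesis. The duality has a unique local
extension to all polytopal measures. The extension is again an involution: it
inverts the vertices of an orthoscheme in the unit sphere. It contains both
polarity and anti-blocking duality, and it extends further to a class of curved
regions. It commutes with similarities, and we prove that no extension has a
larger group of symmetries.
\end{abstract}

\section{Introduction}

Write $[P]$ for Lebesgue measure restricted to $P\subset\R^d$, and let $\cP$ be
the abelian group generated by these measures for all compact convex polytopes
$P$. We identify a measure with its density. A simplex $\Delta$ is
\emph{codegenerate} if one of its facet hyperplanes contains the origin. If it
is not, then the hyperplanes
$$H_v=\{w \mid \ip{v,w}=1\}$$
polar to its vertices bound a simplex $\Delta^\vee$, and \emph{Filliman
duality} is the rule
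$$[\Delta]\mapsto(-1)^{\sigma(\Delta)}[\Delta^\vee].$$
Here $\sigma(\Delta)$ counts the facet hyperplanes that separate $\Delta$ from
the origin. Filliman \cite{Filliman} used this rule to turn a triangulation of
a convex polytope into a signed decomposition of its polar. Kuperberg
\cite{Kuperberg} proved that it extends to an involution of the subgroup
$\cA\subset\cP$ generated by the non-codegenerate simplices.

The subgroup $\cA$ omits many ordinary polytopes, among them the cube
$[0,1]^d$. There are two known ways to treat the codegenerate case, and neither
gives an involution of $\cP$. One can take a limit, as in Lawrence's algorithm
\cite{Lawrence:volume}, but the limit is unbounded and depends on the direction
of approach. Or one can apply polarity to characteristic functions
\cite[\S4]{Kuperberg}, but this does not descend to measures: the segment from
$0$ to $v$ is a null set, while its polar is a half-space.

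In this note we show that there is nonetheless a canonical involution of all of
$\cP$. The \emph{walls} of $\mu\in\cP$ are the hyperplanes that contain a
$(d-1)$-dimensional piece across which the density of $\mu$ jumps. The density
is constant on each chamber of the arrangement of walls. Call a homomorphism
$\Psi:\cP\to\cP$ \emph{local} if, for every simplex $\Delta$, each wall of
$\Psi([\Delta])$ is either $H_v$ for a vertex $v\ne0$ of $\Delta$, or a facet
hyperplane of $\Delta$ through the origin. For a non-codegenerate simplex this
is the property that Filliman duality already has.

If $\Delta$ has vertices $v_0,\dots,v_d$ and barycentric coordinates
$\lambda_0,\dots,\lambda_d$, put
$$s_i(w)=\begin{cases}\sgn\lambda_i(0)&\text{if }\lambda_i(0)\ne0,\\
\sgn\lambda_i(w)&\text{if }\lambda_i(0)=0.\end{cases}$$
An \emph{orthoscheme at the origin} is a simplex $\conv(0,p_1,\dots,p_d)$ whose
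edges $p_1$, $p_2-p_1$, \dots, $p_d-p_{d-1}$ are mutually orthogonal. Let
$p^*=p/|p|^2$ denote inversion in the unit sphere.

\begin{theorem}\label{th:main}
Filliman duality extends to exactly one local homomorphism $\Phi:\cP\to\cP$,
and $\Phi$ is an involution. On an arbitrary simplex it is given by
\begin{equation}\label{e:simplex}
\Phi([\Delta])(w)=\prod_{i=0}^d\frac{s_i(w)+\sgn(1-\ip{v_i,w})}{2}.
\end{equation}
The orthoschemes at the origin form a basis of $\cP$, and $\Phi$ permutes them:
\begin{equation}\label{e:ortho}
\Phi([\conv(0,p_1,\dots,p_d)])=[\conv(0,p_1^*,\dots,p_d^*)].
\end{equation}
\end{theorem}

The involution includes a second classical duality. A convex body
$P\subset\R^d_{\ge0}$ is \emph{anti-blocking} if $y\in P$ whenever
$0\le y\le x$ coordinatewise and $x\in P$. Its \emph{anti-blocker}
\cite{Fulkerson} is $P^\circ\cap\R^d_{\ge0}$, where
$$P^\circ=\{w\mid\ip{v,w}\le1\text{ for all }v\in P\}.$$

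\begin{corollary}\label{c:convex}
Let $P$ be a convex polytope with the origin in its interior and let
$Q=P^\circ$, or let $P$ be an anti-blocking polytope and let $Q$ be its
anti-blocker. Then $\Phi([P])=[Q]$. Hence any identity
$[P]=\sum_i\alpha_i[\Delta_i]$, with no condition on the position of the
simplices, implies that $[Q]=\sum_i\alpha_i\Phi([\Delta_i])$.
\end{corollary}

A linear map $g$ acts on densities by $f\mapsto f\circ g^{-1}$. We say that
$\Psi$ \emph{commutes} with $g$ if $\Psi(g\mu)=g^{-T}\Psi(\mu)$ for all $\mu$.
On $\cA$, Filliman duality commutes with all of $\mathrm{GL}(d,\R)$. By
\eqref{e:ortho}, $\Phi$ commutes with the similarities, meaning the scalar
multiples of orthogonal maps. One would like to avoid the Euclidean structure
altogether, but that is impossible, even if we give up locality, boundedness,
and the involution property.

\begin{theorem}\label{th:symmetry}
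Let $d\ge2$, and let $\Psi$ be any additive extension of Filliman duality to
$\cP$, with values in measurable functions modulo null sets.
\begin{enumerate}
\item If the values of $\Psi$ are integrable, then $\Psi$ commutes with no
transvection. If it also commutes with $\mathrm{O}(d)$, then every linear map
with which it commutes is a similarity.
\item If $d\ge3$, or if the values of $\Psi$ are integer-valued functions, then
$\Psi$ does not commute with all of $\mathrm{GL}(d,\R)$.
\end{enumerate}
\end{theorem}

Finally, the regions need not be polytopes.

\begin{theorem}\label{th:curved}
Let $d\ge2$. The map $\Phi$ extends to an involution of a group
$\cL\supset\cP$ of compactly supported, integer-valued, integrable functions
with the following properties.
\begin{enumerate}
\item If $K$ is a convex body with the origin in its interior and $C$ is a
polyhedral cone with apex $0$, then $[K\cap C]\in\cL$. Moreover
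$\Phi([K])=[K^\circ]$, and $\Phi$ takes every anti-blocking body to its
anti-blocker.
\item If $S=\{h\le1\}$, where $h$ is homogeneous of degree one, and is positive
and $C^{1,1}$ away from the origin, then $[S]\in\cL$. Its dual is the winding
number function of $\nabla h:\partial S\to\R^d$.
\end{enumerate}
\end{theorem}

Unlike Theorem~\ref{th:main}, Theorem~\ref{th:curved} retains hypotheses and
makes no claim of uniqueness. It does not treat a ball that misses the origin,
or a body cut out by a curved cone.

Several ingredients are borrowed. We use the polarity valuation
\cite{Lawrence:polarity,Barvinok}, Kuperberg's radially continuous
representatives of measures \cite[\S4]{Kuperberg}, and half-open polytopes as
in K\"oppe and Verdoolaege \cite{KV}. Signed decompositions into orthoschemes
go back to Schl\"afli \cite{Schlafli}; see \cite{BFWW,Lotz} for recent uses. An
inner product plays a comparable regularizing role in the work of Berline and
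Vergne \cite{BV}. The classification of invariant valuations by Ludwig and
Reitzner \cite{LR} already rules out an integrable extension that commutes with
the whole of $\mathrm{SL}(d,\R)$. Projective duality of curved sets through
their conormal cycles is classical, and is developed for constructible
functions in \cite{Schapira,MT}. The main tool for Theorem~\ref{th:curved} is a
uniqueness theorem of Fu \cite{Fu}. What we add to it is a self-dual boundary
condition that allows codegenerate facets.

\section{Proof of Theorem~\ref{th:main}}

Let $\chi_Q$ be the characteristic function of $Q$. We need the following fact
\cite[Theorem IV.1.5]{Barvinok}.

\begin{theorem}[Polarity valuation]
There is a linear map $\Pi$ on the span of the characteristic functions of
nonempty closed convex sets $Q\subset\R^d$ such that
$\Pi(\chi_Q)=\chi_{Q^\circ}$.
\end{theorem}

To apply $\Pi$ to a measure, we must choose values for its density on the
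walls. The idea is to let this choice depend on the point $w$ at which the dual
is evaluated. Let $\mu\in\cP$ have density $f$, taken to be constant on each
chamber, and let $w$ be \emph{generic}, meaning that it avoids finitely many
hyperplanes. Define
$$\mu_w(x)=\lim_{\delta\to0^+}\lim_{\epsilon\to0^+}
f\bigl((1-\delta)x+\epsilon w\bigr).$$
If $\lambda$ is an affine function and $0<\epsilon\ll\delta\ll1$, then the sign
of $\lambda((1-\delta)x+\epsilon w)$ is the sign of the first nonzero number
among $\lambda(x)$, $\lambda(0)$, $\lambda(w)$. So $\mu_w(x)$ exists for every
$x$, and it is additive in $\mu$ for generic $w$. We define
\begin{equation}\label{e:def}
\Phi(\mu)(w)=\Pi(\mu_w)(w).
\end{equation}

\begin{proposition}\label{p:exist}
Formula \eqref{e:def} defines a local homomorphism $\Phi:\cP\to\cP$ that
satisfies \eqref{e:simplex} and extends Filliman duality.
\end{proposition}

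\begin{proof}
Let $\Delta$ be a simplex and let $J=\{i\mid s_i(w)<0\}$. Since
$\sum_i\lambda_i(0)=1$, some index is not in $J$. By the sign rule above,
$[\Delta]_w$ is the characteristic function of $\Delta$ with the facets
$\lambda_i=0$, $i\in J$, removed. Thus
$$[\Delta]_w=\sum_{I\subseteq J}(-1)^{|I|}\chi_{\conv\{v_i\mid i\notin I\}}.$$
Simplices generate $\cP$, so every $\mu_w$ is in the domain of $\Pi$, and
$\Phi$ is well defined and additive. Put $t_i=1-\ip{v_i,w}$. Let $b_i=1$ if
$t_i>0$ and $b_i=0$ if $t_i<0$. Then
$$\Phi([\Delta])(w)=\sum_{I\subseteq J}(-1)^{|I|}\prod_{i\notin I}b_i
=\prod_{i\notin J}b_i\prod_{i\in J}(b_i-1).$$
This equals $(-1)^{|J|}$ if $\sgn t_i=s_i(w)$ for all $i$, and it vanishes
otherwise. That is \eqref{e:simplex}. In particular $\Phi([\Delta])$ jumps only
across the hyperplanes that locality allows.

To see that its support is bounded, we use the identities
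$$\sum_i\lambda_i(0)t_i=1,\qquad\sum_i\lambda_i(w)t_i=1-|w|^2.$$
Suppose that $\sgn t_i=s_i(w)$ for all $i$. The terms of the first sum are then
nonnegative, so $|t_i|\le1/|\lambda_i(0)|$ whenever $\lambda_i(0)\ne0$. In the
second sum, the terms with $\lambda_i(0)=0$ are nonnegative. Hence
$$|w|^2-1\le\sum_{\lambda_i(0)\ne0}\frac{|\lambda_i(w)|}{|\lambda_i(0)|}.$$
The right side grows at most linearly in $|w|$, so $w$ is bounded. Therefore
$\Phi([\Delta])\in\cP$.

If $\Delta$ is not codegenerate, then $|J|=\sigma(\Delta)$. By the first
identity, the functions $\lambda_i(0)t_i$ are the barycentric coordinates of
$\Delta^\vee$. So $\Phi([\Delta])=(-1)^{\sigma(\Delta)}[\Delta^\vee]$.
\end{proof}

The involution property is not visible in \eqref{e:def}, so we change
generators. Consider integral polyhedral $k$-chains in $\R^d$, taken modulo
subdivision, so that $\cP$ is the group of $d$-chains. A
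\emph{$k$-orthoscheme} is an oriented simplex $p_0p_1\dots p_k$ with distinct
vertices such that
\begin{equation}\label{e:gram}
\ip{p_i,p_j}=|p_i|^2\qquad\text{for }i<j.
\end{equation}
Condition \eqref{e:gram} says that $p_0,p_1-p_0,\dots,p_k-p_{k-1}$ are mutually
orthogonal. In particular $p_0$ is the point of the affine hull that is nearest
to the origin. For $k=d$ we recover the orthoschemes at the origin.

\begin{proposition}\label{p:basis}
The $k$-orthoschemes are a basis of the group of polyhedral $k$-chains.
\end{proposition}

\begin{proof}
We induct on $k$, the case $k=0$ being trivial. The group of $k$-chains is the
direct sum of the groups of $k$-chains in the individual $k$-flats. Fix a
$k$-flat $E$ and let $p$ be its nearest point to the origin, so that
$\ip{p,q}=|p|^2$ for all $q\in E$.

A $k$-chain $c$ in $E$ is the cone over $\partial c$ with apex $p$. By
induction $\partial c$ is a combination of $(k-1)$-orthoschemes
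$p_1\dots p_k$ in $E$. The cone over such a simplex is zero if $p_1=p$, and
otherwise it is the $k$-orthoscheme $pp_1\dots p_k$. So the orthoschemes span.

Now take a linear relation among distinct $k$-orthoschemes in $E$. They all
have the form $pp_1\dots p_k$. Take the boundary of the relation, and keep the
part that lies in flats that miss $p$. This is a relation, with the same
coefficients, among the distinct $(k-1)$-orthoschemes $p_1\dots p_k$. By
induction the coefficients vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first prove \eqref{e:ortho}. Let $\Delta=\conv(0,p_1,\dots,p_d)$ be an
orthoscheme, and put $p_0=0$ and $e_i=p_i-p_{i-1}$. Write a generic point as
$w=\sum_{i=1}^d y_ie_i$, and put $y_{d+1}=0$ and $\tau_i=\ip{p_i,w}$. For
$1\le i\le d$,
$$\lambda_i(w)=y_i-y_{i+1},\qquad\tau_i-\tau_{i-1}=y_i|e_i|^2.$$
By \eqref{e:simplex}, $\Phi([\Delta])(w)\ne0$ exactly when $y_i-y_{i+1}$ and
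$1-\tau_i$ have the same sign for every $i\ge1$. Suppose that they do, and let
$\tau_i$ be the largest of $\tau_0=0,\tau_1,\dots,\tau_d$. If $\tau_i>1$, then
$i\ge1$ and $y_i\ge0\ge y_{i+1}$, which contradicts the sign condition. Thus
all of the signs are positive. In other words $y_1>\dots>y_d>0$ and $\tau_d<1$.
Conversely these inequalities make all of the signs positive, because then
$\tau_1<\dots<\tau_d$. So $\Phi([\Delta])$ is the measure of the cone spanned
by $p_1,\dots,p_d$, truncated by $H_{p_d}$. Its nonzero vertices are
$p_i/\ip{p_i,p_d}=p_i^*$, which proves \eqref{e:ortho}.

For $1\le i<j$, equation \eqref{e:gram} gives $\ip{p_i^*,p_j^*}=|p_j^*|^2$. So
$\conv(0,p_d^*,\dots,p_1^*)$ is again an orthoscheme at the origin, and
$\Phi^2([\Delta])=[\Delta]$. By Proposition~\ref{p:basis}, $\Phi$ is an
involution.

It remains to prove uniqueness. Let $\Theta$ be the difference of two local
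extensions. It is local, and it vanishes on non-codegenerate simplices. Given a
simplex $\Delta$, let $I=\{i\mid\lambda_i(0)=0\}$. We show by induction on
$|I|$ that $\Theta([\Delta])=0$, and we may assume that $I$ is nonempty.

Choose $i\in I$ and $j\notin I$, and cut $\Delta$ into two simplices at an
interior point $v_i'$ of the edge $v_iv_j$. In the piece that contains $v_i$,
the origin has nonzero barycentric coordinates at both $v_i$ and $v_i'$, and
its other coordinates are unchanged. By induction $\Theta$ vanishes on this
piece. The other piece is $\Delta$ with $v_i$ replaced by $v_i'$, and it has
the same facet hyperplanes through the origin as $\Delta$. Doing this for each
$i\in I$ in turn, we obtain a simplex $\Delta'$ with
$\Theta([\Delta'])=\Theta([\Delta])$ that shares only the vertices $v_j$,
$j\notin I$, with $\Delta$.

Apply locality to both $\Delta$ and $\Delta'$. It shows that each wall of
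$\Theta([\Delta])$ is either $H_{v_j}$ with $j\notin I$, or $\{\lambda_i=0\}$
with $i\in I$. The affine hull $L$ of the vertices $v_j$, $j\notin I$, is a
proper linear subspace, and it lies in every hyperplane of the second kind.
Hence all of the walls are invariant under the maps that fix $L$ and dilate
$L^\perp$ by a positive factor. So every chamber is unbounded. Since
$\Theta([\Delta])$ has bounded support, it is zero.
\end{proof}

\begin{remark}
The involution exists in every degree. Put $0^*=0$. Faces of orthoschemes are
orthoschemes, and so are their inverses after reordering the vertices. By
Proposition~\ref{p:basis}, the rule $p_0\dots p_k\mapsto p_0^*\dots p_k^*$ is
an involution of the whole complex of polyhedral chains that commutes with
$\partial$. In degree $0$ it is inversion, and in degree $d$ it is $\Phi$.
\end{remark}

\section{Proof of Corollary~\ref{c:convex} and examples}

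If the origin is interior to $P$, then $[P]_w=\chi_P$, and \eqref{e:def} gives
$\Phi([P])=[P^\circ]$. For the anti-blocking case we use a more general
formula.

Let $C=\{\ell_1\ge0,\dots,\ell_d\ge0\}$ be a simplicial cone. For
$I\subseteq J\subseteq\{1,\dots,d\}$, put
\begin{align*}
D_J&=\{\ell_i\ge0\text{ for }i\notin J,\ \ \ell_i<0\text{ for }i\in J\},\\
C_{J,I}&=\{\ell_i\ge0\text{ for }i\notin J,\ \ \ell_i\le0\text{ for }i\in I\},\\
F_I&=C\cap\{\ell_i=0\text{ for }i\in I\}.
\end{align*}
The sets $D_J$ partition $\R^d$, and $D_J\subseteq C_{J,I}$. The function
$\chi_{\{\ell_i>0\}}$ equals both $\chi_{\{\ell_i\ge0\}}-\chi_{\{\ell_i=0\}}$
and $1-\chi_{\{\ell_i\le0\}}$. Expanding in these two ways, we get
\begin{equation}\label{e:two}
\prod_{i\notin J}\chi_{\{\ell_i\ge0\}}\prod_{i\in J}\chi_{\{\ell_i>0\}}
=\sum_{I\subseteq J}(-1)^{|I|}\chi_{F_I}
=\sum_{I\subseteq J}(-1)^{|I|}\chi_{C_{J,I}}.
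\end{equation}

\begin{proposition}\label{p:cone}
If $K$ is a convex polytope with the origin in its interior, then
\begin{equation}\label{e:cone}
\Phi([K\cap C])=\sum_J\sum_{I\subseteq J}(-1)^{|I|}
\bigl[(K\cap C_{J,I})^\circ\cap D_J\bigr].
\end{equation}
\end{proposition}

\begin{proof}
For generic $w\in D_J$, the function $[K\cap C]_w$ is $\chi_K$ times the
function \eqref{e:two}. Apply $\Pi$ to the last expression in \eqref{e:two},
multiplied by $\chi_K$.
\end{proof}

Now let $P$ be anti-blocking. Then $P=K\cap C$, where $C=\R^d_{\ge0}$ and
$$K=\{x\mid(|x_1|,\dots,|x_d|)\in P\}.$$
If $w\in D_J$, then by the symmetry of $K$, the maximum of $\ip{\cdot,w}$ on
$K$ is attained in the closure of $D_J$, which lies in every $C_{J,I}$.
Therefore $(K\cap C_{J,I})^\circ\cap D_J=K^\circ\cap D_J$ does not depend on
$I$. The inner sum in \eqref{e:cone} then vanishes unless $J$ is empty. What
remains is $[K^\circ\cap C]=[P^\circ\cap C]$. This proves
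Corollary~\ref{c:convex}.

For example, the cube $[0,1]^d$ is tiled by $d!$ orthoschemes, in which $p_k$
is a sum of $k$ standard basis vectors. Then $p_k^*=p_k/k$. The inverted
orthoschemes tile the standard simplex, which is the anti-blocker of the cube.

Figure~\ref{f:triangle} shows an example with cancellation. The triangle with
vertices $0$, $u=(1,0)$, and $v=(2,1)$ is the difference of the orthoschemes
$\conv(0,p,v)$ and $\conv(0,p,u)$, where $p=(\frac12,-\frac12)$. Its dual is
$$[\conv(0,p^*,v^*)]-[\conv(0,p^*,u^*)],$$
with $p^*=(1,-1)$, $u^*=(1,0)$, and $v^*=(\frac25,\frac15)$.

\begin{figure}[htb]
\centering
\psset{unit=.9cm,linewidth=.5pt}
\begin{pspicture}(-.6,-3.3)(4.8,2.3)
\pspolygon(0,0)(2,0)(4,2)
\qdisk(0,0){2pt}\rput(-.3,0){$0$}\rput(2.1,-.3){$u$}\rput(4.3,2){$v$}
\rput(2,.55){$+$}
\end{pspicture}
\hspace{1cm}
\begin{pspicture}(-.6,-3.3)(3.8,2.3)
\pspolygon(0,0)(3,0)(3,-3)(1.2,.6)
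\qdisk(0,0){2pt}\rput(-.3,0){$0$}\rput(3.4,.1){$u^*$}
\rput(3.4,-3){$p^*$}\rput(1.3,.95){$v^*$}
\rput(1.05,.24){$+$}\rput(2.5,-.9){$-$}
\end{pspicture}
\caption{A codegenerate triangle and, at a larger scale, its dual.}
\label{f:triangle}
\end{figure}

\section{Proof of Theorem~\ref{th:symmetry}}

\begin{proof}[Proof of part 1]
Observe first that if no wall of $\nu\in\cP$ contains the origin, then
$\nu\in\cA$. Indeed, $\partial\nu$ is a combination of $(d-1)$-simplices in the
walls, $\nu$ is the cone over $\partial\nu$ from any point, and for a generic
apex the resulting simplices are not codegenerate.

Suppose that $\Psi$ commutes with the transvection $g(x)=x+\ip{x,n}a$, where
$|n|=1$ and $0\ne a\in U=n^\perp$. Let $G\subset U$ be a $(d-1)$-simplex with
the origin in its relative interior, chosen so that $\int_G\ip{a,y}\,dy\ne0$.
Let $F$ be its polar within $U$. For $b\in U$, put $\Delta_b=\conv(F,n+b)$. The
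only codegenerate facet of $\Delta_b$ is $F$, and it cancels in
$$\nu=[\Delta_a]-[\Delta_0]=g[\Delta_0]-[\Delta_0].$$
So $\nu\in\cA$, and $\Psi(\nu)=\Phi(\nu)$. Since $\det g=1$, the function
$\Psi(\nu)=g^{-T}\Psi([\Delta_0])-\Psi([\Delta_0])$ has integral zero.

On the other hand, write $w=y+tn$ with $y\in U$. By \eqref{e:simplex},
$\Phi([\Delta_b])(w)$ equals $\sgn t$ if $y\in G$ and $t$ lies between $0$ and
$1-\ip{b,y}$, and it is zero otherwise. Hence
$$\int\Phi([\Delta_b])=\int_G(1-\ip{b,y})\,dy,\qquad
\int\Phi(\nu)=-\int_G\ip{a,y}\,dy\ne0,$$
a contradiction.

Now suppose that $\Psi$ commutes with $\mathrm{O}(d)$ and with a map $g$ that
is not a similarity. Then $g$ does not preserve orthogonality, so for some
orthogonal reflection $r$, the reflection $grg^{-1}$ is not orthogonal. Its
product with the orthogonal reflection in the same hyperplane is a
transvection. This transvection commutes with $\Psi$, which is impossible.
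\end{proof}

\begin{proof}[Proof of part 2]
Suppose that $\Psi$ commutes with $\mathrm{GL}(d,\R)$, and let $f$ be a Borel
representative of its value on the standard simplex. Then for every basis
$v_1,\dots,v_d$ and almost every $w$,
$$\Psi([\conv(0,v_1,\dots,v_d)])(w)=f(\ip{v_1,w},\dots,\ip{v_d,w}).$$
Let $\beta_0,\dots,\beta_d$ be nonzero numbers with sum $1$, and let
$s_i=\sgn\beta_i$. There is a simplex $\Delta$ in which $\beta$ is the vector
of barycentric coordinates of the origin, and
$$[\Delta]=\sum_is_i[\conv(0,v_0,\dots,\widehat{v_i},\dots,v_d)].$$
Put $u_i=\ip{v_i,w}$ and $f_i=f(u_0,\dots,\widehat{u_i},\dots,u_d)$. The map
$w\mapsto u$ is a linear isomorphism onto $\beta^\perp\subset\R^{d+1}$. So for
almost every $u\in\beta^\perp$,
\begin{equation}\label{e:cocycle}
\sum_{i=0}^ds_if_i=\prod_{i=0}^d\frac{s_i+\sgn(1-u_i)}2.
\end{equation}
Apply Fubini's theorem on the manifold of pairs $(\beta,u)$ with
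$\beta\perp u$. It shows that for almost every $u\in\R^{d+1}$, equation
\eqref{e:cocycle} holds for almost every $\beta\perp u$ with sum $1$. Fix such
a $u$ with $0<u_0<1<u_1,\dots,u_d$.

Every sign vector with $s_0=+1$ and $s_d=-1$ occurs for an open set of these
$\beta$. To see this, perturb the vector $(u_d,0,\dots,0,-u_0)$ within
$u^\perp$ and rescale. So \eqref{e:cocycle} holds for all such sign vectors.
Its right side is $(-1)^d$ if $s=(+1,-1,\dots,-1)$, and zero otherwise.
Changing $s_1$ in this vector gives $2f_1=-(-1)^d$, so $f$ is not
integer-valued. If $d\ge3$, we can also change $s_1$ while $s_2=+1$. This gives
$2f_1=0$, a contradiction.
\end{proof}

\begin{remark}
The exception in part 2 is necessary. If $d=2$, let $z$ be $w$ rotated by a
right angle. Then $\frac12\Pi(\mu_z+\mu_{-z})(w)$ is a half-integer-valued
extension of Filliman duality. It commutes with $\mathrm{GL}(2,\R)$, because it
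depends only on the line $w^\perp$ and not on the choice of $z$ in that line.
\end{remark}

\section{Involutions on Legendrian chains}

In this section we prove Theorem~\ref{th:curved}, using the language of
currents \cite{Federer}. Let
$$X=\{(x,\xi)\in\R^d\times\R^d\mid\ip{x,\xi}=1\},\qquad
\alpha=\ip{\xi,dx}=-\ip{x,d\xi}\ \text{ on }X.$$
A \emph{mirror} is a set $U\times U$, where $U$ is a linear hyperplane. A
\emph{Legendrian chain} is a compactly supported, integer-multiplicity
rectifiable $(d-1)$-current $T$ in $X$ such that $T\res\alpha=0$,
$T\res d\alpha=0$, and $\partial T$ is supported in finitely many mirrors.
These chains form a group, and the swap $\rho(x,\xi)=(\xi,x)$ acts on it as an
involution.

Let $\mu_T$ be the push-forward of $[0,1]\times T$ under
$(t,x,\xi)\mapsto tx$. In words, $\mu_T$ is the cone from the origin over the
first projection of $T$. It is a rectifiable $d$-current in $\R^d$, and hence
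an integer-valued integrable function. Let $\cL$ be the group of all $\mu_T$.
We will define
\begin{equation}\label{e:swap}
\Phi(\mu_T)=\mu_{\rho T},
\end{equation}
and for this we must show that $\mu_T$ determines $T$.

\begin{theorem}[Fu]\label{th:fu}
Let $\Omega\subseteq\R^d$ be open and convex, and let $R$ be a locally integral
$d$-current in $\Omega\times\R^d$ whose support projects properly to $\Omega$.
Suppose that $\partial R=0$, that $R\res\sum_idx_i\wedge d\xi_i=0$, and that
$R\res(dx_1\wedge\dots\wedge dx_d)=0$. Then $R=0$.
\end{theorem}

This is the uniqueness of the differential cycle \cite[Theorem 2.0]{Fu} of the
zero function, applied to the sum of $R$ and the zero section. The hypotheses
are invariant under diffeomorphisms of the base, so the case $\Omega=\R^d$
implies the others.

\begin{proposition}\label{p:inject}
If $T$ is a Legendrian chain and $\mu_T=0$, then $T=0$.
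\end{proposition}

\begin{proof}
Let $\cH$ be a nonempty finite set of linear hyperplanes whose mirrors contain
the support of $\partial T$. The map $(t,x,\xi)\mapsto(tx,\xi)$ is a
diffeomorphism from $(0,\infty)\times X$ onto $\{\ip{x,\xi}>0\}$. Let $R$ be
the image of $(0,\infty)\times T$, regarded as a locally rectifiable current in
$(\R^d\setminus0)\times\R^d$. It suffices to show that $R=0$. The coordinate
$\xi$ is bounded on the support of $R$, and $\partial R$ is supported in the
mirrors of $\cH$. The form $\ip{x,d\xi}$ pulls back to $-t\alpha$, so both it
and its derivative $\sum_idx_i\wedge d\xi_i$ vanish on the tangent planes of
$R$. In particular these planes are Lagrangian.

We claim first that $R\res(dx_1\wedge\dots\wedge dx_d)=0$. Consider the part of
$R$ whose tangent planes project isomorphically to $x$-space. Up to a null set,
it is a countable disjoint union of graphs $\xi=\gamma_i(x)$ over Borel sets
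$E_i$, where each $\gamma_i$ is $C^1$ near $E_i$. Let $m_i$ be the signed
multiplicity of the $i$th graph, extended by zero. Then $\sum_i|m_i|$ is
locally integrable, so for almost every $x$ only finitely many $m_i(x)$ are
nonzero.

Put $h_i(x)=\ip{x,\gamma_i(x)}$. Since $\ip{x,d\xi}$ vanishes on $R$, we have
$\nabla h_i=\gamma_i$ almost everywhere on $E_i$. Two $C^1$ functions have the
same gradient almost everywhere on the set where they agree. As the graphs are
disjoint, it follows that $h_i\ne h_j$ almost everywhere on $E_i\cap E_j$ when
$i\ne j$. For $t>0$, the projection of $R\res\{\ip{x,\xi}<t\}$ to $x$-space is
the dilate of $\mu_T$ by $t$, which is zero. So for almost every $x$ and every
rational $t>0$,
$$\sum_{h_i(x)<t}m_i(x)=0.$$
The values $h_i(x)$ are distinct and positive, so every $m_i(x)$ vanishes. This
proves the claim. By Theorem~\ref{th:fu}, $R$ vanishes over every open chamber
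of $\cH$.

Suppose that $R\ne0$. For $x_0$ in the projection of its support, let $L$ be
the intersection of the members of $\cH$ that contain $x_0$. Choose $x_0$ so
that $\dim L$ is as large as possible. Let $\Omega$ be a ball around $x_0$ that
avoids the origin and the other members of $\cH$. By maximality, the part of
$R$ over $\Omega$ is supported in $L\times\R^d$. Almost all of its tangent
planes are Lagrangian subspaces of $L\times\R^d$, so they contain
$0\times L^\perp$. If $U\in\cH$ contains $L$, then these planes do not lie in
$\R^d\times U$. Hence $R$ has no mass on $\Omega\times U$.

Let $D$ be an open chamber of the arrangement $\{U\in\cH\mid U\supseteq L\}$.
Then $\partial R=0$ in $\Omega\times D$. Since $D$ is invariant under
translation by $L$, we can choose $e\in D\cap L^\perp$. The constant vector
field $V=(0,e)$ is tangent to $R$. So for any test form $\phi$ in
$\Omega\times D$, Cartan's formula gives
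$$R(\mathrm{Lie}_V\phi)=R(\iota_Vd\phi)+\partial R(\iota_V\phi)=0.$$
Because $D+te\subseteq D$ for $t\ge0$, the value $R(\phi)$ is unchanged when we
translate $\phi$ by $tV$. For large $t$ the translate misses the support of
$R$. Thus $R=0$ in $\Omega\times D$ for every $D$. So $R=0$ over $\Omega$,
contrary to the choice of $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:curved}]
By Proposition~\ref{p:inject}, formula \eqref{e:swap} defines an involution of
$\cL$.

For part 2, let $T$ be the image of the oriented boundary of $S$ under
$x\mapsto(x,\nabla h(x))$. It lies in $X$ by Euler's identity. It is a cycle,
and $\alpha$ pulls back to $dh$, which vanishes on $\partial S$. Hence
$T\res\alpha=0$ and $T\res d\alpha=0$. Clearly $\mu_T=[S]$. The function
$\mu_{\rho T}$ is the cone over the cycle $\nabla h(\partial S)$, which is its
winding number.

For part 1, recall the normal cycle of a nonempty compact convex set $A$
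\cite{Zahle}. It is an integral $(d-1)$-cycle in $\R^d\times S^{d-1}$,
supported on the pairs $(x,n)$ with $n$ an outer normal of $A$ at $x$. It
annihilates $\ip{n,dx}$, it depends linearly on $\chi_A$, and its two
projections are $\partial[A]$ and the oriented sphere. Restrict it to the open
set $\ip{x,n}>0$, and identify that set with $X$ by $\xi=n/\ip{x,n}$. This
gives a locally integral cycle $N(A)$ in $X$ that annihilates $\alpha$ and
$d\alpha$ and is supported in $A\times A^\circ$. On its support
$\xi=n/h_A(n)$, where $h_A$ is the support function. So on any open cone where
$h_A>0$, the second projection of $N(A)$ is $\partial[A^\circ]$. In particular,
$T=N(K)$ shows that $\Phi([K])=[K^\circ]$.

By triangulating $C$, we may assume that it is simplicial. In the notation of
Section~3, define
$$T=\sum_I(-1)^{|I|}\,N(K\cap F_I)\res\{\ell_i(\xi)<0\text{ for }i\in I\}.$$
The boundary of the term indexed by $I$ is supported where $x\in F_I$ and
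$\ell_i(\xi)=0$ for some $i\in I$. Such points lie in the mirror of the
hyperplane $\{\ell_i=0\}$.

The individual terms need not have compact support, but their sum does. By
\eqref{e:two} and the linearity of the normal cycle,
\begin{equation}\label{e:local}
T\res\{\xi\in D_J\}
=\sum_{I\subseteq J}(-1)^{|I|}N(K\cap C_{J,I})\res\{\xi\in D_J\}.
\end{equation}
Let $K$ contain the ball of radius $r$ about the origin. If $0\ne\xi\in D_J$,
then $r\xi/|\xi|\in K\cap C_{J,I}$. So each term on the right of
\eqref{e:local} is supported where $x\in K$ and $|\xi|\le1/r$. Thus $T$ is a
Legendrian chain.

The part of $T$ with $x$ in a hyperplane $\{\ell_i=0\}$ contributes nothing to
$\mu_T$. Away from these hyperplanes $T=N(K\cap C)$, so $\mu_T=[K\cap C]$.
Likewise the part with $\xi$ in one of these hyperplanes contributes nothing to
$\mu_{\rho T}$. By \eqref{e:local}, $\mu_{\rho T}$ is therefore the right side
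of \eqref{e:cone}. So \eqref{e:cone} holds for the involution \eqref{e:swap}
and every convex body $K$ with the origin in its interior.

Every orthoscheme at the origin has the form $K\cap C$ with $K$ a polytope. By
Propositions~\ref{p:basis} and~\ref{p:cone}, we conclude that $\cP\subset\cL$
and that \eqref{e:swap} extends the involution of Theorem~\ref{th:main}.
Finally, the deduction of anti-blocking duality from \eqref{e:cone} in
Section~3 applies without change to all anti-blocking bodies.
\end{proof}

\end{document}
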